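\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\title[The TVZ bound for LRCs of every locality]{The Tsfasman-Vladut-Zink bound for locally repairable codes of every locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\mL{\mathcal{L}}
\def\mS{\mathcal{S}}
\def\g{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\fM{\mathfrak{M}}
\def\bc{{\bf c}}
\def\bi{{\bf 1}}
\def\bo{{\bf 0}}
\def\Gal{{\rm Gal}}
\def\wt{{\rm wt}}
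\def\GV{R_{\rm GV}}

\begin{document}

\begin{abstract}
Locally repairable codes with locality $r$ obey the Singleton type bound $R\le \frac{r}{r+1}(1-\delta)$. Over a fixed alphabet, the known algebraic constructions either reach this slope only for special localities, with a loss that grows with $r$, or allow every locality but have slope $-1$. In this paper, we remove both defects. For every square $q$ and every $r$, we construct explicit linear locally repairable codes with $R\ge\frac{r}{r+1}\big(1-\delta-\frac{1}{\sqrt q-1}\big)$. The same bound holds over every non-prime field, with the Bassa-Beelen-Garcia-Stichtenoth bound on Ihara's constant in place of $\sqrt q-1$. For large $q$, it exceeds the Gilbert-Varshamov type bound for all localities at once. Furthermore, we show that linear codes over large prime fields exceed the Gilbert-Varshamov type bound for each fixed $r\ge2$.
\end{abstract}

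\maketitle

\section{Introduction}
In a distributed storage system, a lost symbol should be restored from a small number of other symbols. This requirement led to the study of locally repairable codes (LRCs) \cite{GHSY12,TB14}. Long codes of this kind over a fixed alphabet have been built from function fields in \cite{BTV17,LMX19,MX20}. The purpose of this paper is to prove, for every locality, the natural analogue of the Tsfasman-Vladut-Zink bound.

\subsection{Locally repairable codes and some bounds}
A code $C\subseteq\F_q^n$ has \emph{locality} $r$ if each coordinate is, on $C$, a function of at most $r$ other coordinates. We fix $q$ and $r$ and let $n$ grow. A family of codes of dimension $k$ and minimum distance $d$ has rate $R$ and relative distance $\delta$ if its lengths tend to infinity, $\liminf k/n=R$ and $d\ge\delta n$. We write $R_q(r,\delta)$ for the supremum of such rates over all families with locality $r$, linear or not, where $k=\log_q|C|$.

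The Singleton type bound \cite{GHSY12,TB14} reads
\begin{equation}\label{eq:singleton}
R_q(r,\delta)\le\frac{r}{r+1}(1-\delta).
\end{equation}
Let $\mS\subset\F_q^{r+1}$ be the code of all words with coordinate sum zero. Its weight enumerator is
\[W(s)=\sum_{\bc\in\mS}s^{\wt(\bc)}=\frac1q\Big([1+(q-1)s]^{r+1}+(q-1)(1-s)^{r+1}\Big).\]
By the Gilbert-Varshamov type bound \cite{TBF16}, for $0\le\delta\le1-q^{-1}$ linear codes with locality $r$ reach the rate
\begin{equation}\label{eq:GV}
\GV(r,\delta)=\frac{r}{r+1}-\min_{0<s\le1}\left\{\frac{1}{r+1}\log_qW(s)-\delta\log_qs\right\}.
\end{equation}

Without locality, algebraic geometry codes reach $R\ge1-\delta-1/A(q)$, where $A(q)$ is Ihara's constant \cite{TVZ82}. In view of \eqref{eq:singleton}, the bound one would like to have is
\begin{equation}\label{eq:goal}
R\ge\frac{r}{r+1}\left(1-\delta-\frac1{A(q)}\right).
\end{equation}
For $r=1$ it follows by repeating each symbol. We are not aware of an earlier construction that attains it for any $r\ge2$.

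\subsection{Known results}
For square $q$, Barg, Tamo and Vladut \cite{BTV17} used the Garcia-Stichtenoth tower to obtain
\begin{align}
R&\ge\frac{r}{r+1}\Big(1-\delta-\frac{3}{\sqrt q+1}\Big),&& r=\sqrt q-1,\label{eq:btv1}\\
R&\ge\frac{r}{r+1}\Big(1-\delta-\frac{\sqrt q+r}{q-1}\Big),&&(r+1)\mid(\sqrt q+1).\label{eq:btv2}
\end{align}
Li, Ma and Xing \cite{LMX19} worked with automorphism groups of function fields in such a tower. If $p$ is the characteristic and $r+1=up^v$ with $p^v\le\sqrt q$ and $u\mid\gcd(p^v-1,\sqrt q-1)$, they proved
\begin{equation}\label{eq:lmx}
R\ge\frac{r}{r+1}\Big(1-\delta-\frac{\sqrt q+r-1}{q-\sqrt q}\Big).
\end{equation}
The case $r=\sqrt q-1$ was obtained again in \cite{CGM22}. For a given $q$, these bounds cover finitely many localities. Their loss grows with $r$, because the codes use powers of an auxiliary function that separates the places of a repair group.

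Ma and Xing \cite[Theorem 1.1]{MX20} removed all conditions on $q$ and $r$ and proved
\begin{equation}\label{eq:mx}
R\ge\frac{r}{r+1}\left(1-\frac1{A(q)}\right)-\delta.
\end{equation}
Liu, Ma, Wu and Xing \cite{LMWX22} later derived \eqref{eq:mx} by lengthening a classical code. Its slope is $-1$, so its distance from \eqref{eq:singleton} is at least $\delta/(r+1)$, however large $q$ is. To our knowledge, \eqref{eq:btv2}--\eqref{eq:mx} are the best bounds of this type for linear codes.

\subsection{Our results and comparison}
For a non-prime field size $q=p^w$, put
\begin{equation}\label{eq:lambda}
a=\lceil w/2\rceil,\qquad b=\lfloor w/2\rfloor,\qquad
\lambda_q=\frac12\left(\frac1{p^a-1}+\frac1{p^b-1}\right).
\end{equation}
Then $A(q)\ge1/\lambda_q$ by \cite{BBGS15}, with equality for square $q$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\F_q$ be a non-prime finite field, let $r\ge1$ and let $0<\delta<1-\lambda_q$. Then there is an explicit family of $q$-ary linear codes with locality $r$ and relative distance $\delta$ whose rate satisfies
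\begin{equation}\label{eq:main}
R\ge\frac{r}{r+1}\,(1-\delta-\lambda_q).
\end{equation}
\end{theorem}

Here explicit means that the function fields are given by equations and that no random choice is made.

\begin{cor}\label{cor:square}
If $q$ is a square, then \eqref{eq:goal} holds for every locality $r$. That is, explicit linear codes with locality $r$ reach
\begin{equation}\label{eq:square}
R\ge\frac{r}{r+1}\left(1-\delta-\frac1{\sqrt q-1}\right).
\end{equation}
\end{cor}

\begin{proof}
In this case $p^a=p^b=\sqrt q$ and $A(q)=\sqrt q-1$.
\end{proof}

The bound \eqref{eq:main} is larger by $\delta/(r+1)$ than both explicit forms of \eqref{eq:mx} in \cite[Corollary 1.2]{MX20}. It also improves \eqref{eq:btv1} for $q>4$. It improves \eqref{eq:btv2} and \eqref{eq:lmx} for all $r\ge2$ and all $\delta$, since it deletes the terms $\frac{r-1}{q-1}$ and $\frac{r-1}{q-\sqrt q}$ from their brackets. Table \ref{tab:1} gives some values. Letting $r\to\infty$ shows that $\lambda_q$ cannot be lowered uniformly in $r$ without improving the classical bound $R\ge 1-\delta-\lambda_q$ for linear codes.

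\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}\hline
locality $r$&2&4&10&63&64\\\hline
best of \eqref{eq:btv1}--\eqref{eq:lmx}&0.3226&0.3867&--&0.4614&0.4615\\
bound \eqref{eq:mx}&0.1561&0.2873&0.3947&0.4688&0.4690\\
bound \eqref{eq:square}&0.3228&0.3873&0.4401&0.4766&0.4767\\
upper bound \eqref{eq:singleton}&0.3333&0.4000&0.4545&0.4922&0.4923\\\hline
\end{tabular}
\medskip
\caption{$q=2^{12}$, $\delta=0.5$}\label{tab:1}
\end{table}

The proof has two ingredients. The first is a parity-check matrix in which a fraction $1/(r+1)$ of the global checks follows from the local checks. It needs no auxiliary function. The second is a Galois tower with limit at least $1/\lambda_q$ whose Galois groups contain elements of every prescribed order.

In \cite[Proposition 1.3]{MX20}, the bound \eqref{eq:GV} is exceeded for large non-prime $q$ when $r\ge c\log_2q$ with $c>1$. This condition on $r$ can now be dropped.

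\begin{prop}\label{prop:GV}
\begin{itemize}
\item[(i)] Fix $0<\delta<1$. For all sufficiently large non-prime $q$, the bound \eqref{eq:main} exceeds $\GV(r,\delta)$ for every $r\ge1$.
\item[(ii)] For $q=256$ and every $r\ge1$, the bound \eqref{eq:square} exceeds $\GV(r,\delta)$ on an interval of values of $\delta$.
\end{itemize}
\end{prop}

If $q$ is not a square, then $A(q)$ is unknown. We do not prove \eqref{eq:goal} with the true value of $A(q)$ for non-square $q\ge43$. (For $q\le41$, see Remark \ref{rmk:small}.) In terms of $A(q)$ itself, we obtain the correct slope at the cost of a factor $r+1$.

\begin{theorem}\label{thm:general}
For every prime power $q$, every $r\ge1$ and every $\delta>0$, there is a family of $q$-ary linear codes with locality $r$ and relative distance $\delta$ whose rate satisfies
\[R\ge\frac{r}{r+1}\left(1-\delta-\frac{r+1}{A(q)}\right),\]
provided that the right-hand side is positive.
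\end{theorem}

This improves \eqref{eq:mx} whenever $\delta>r^2/A(q)$.

Finally, we turn to prime fields. Ma and Xing gave a construction there too \cite[Theorem 1.4]{MX20}, and observed that it does not seem to exceed \eqref{eq:GV}. We exceed \eqref{eq:GV} by non-constructive linear codes, and by a wider margin with nonlinear codes. Put $h(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$.

\begin{theorem}\label{thm:prime}
Let $0<\delta<1$ and let $q$ be a prime power, for instance a prime.
\begin{itemize}
\item[(i)] Fix $r\ge2$ and $0<\epsilon<h(\delta)/r$. For all sufficiently large $q$, there is a family of $q$-ary linear codes with locality $r$ and relative distance $\delta$ whose rate satisfies
\[R\ge\frac{r}{r+1}\left(1-\delta-\frac{h(\delta)+\epsilon}{(r+1)\ln q}\right)>\GV(r,\delta).\]
\item[(ii)] There is an absolute constant $c_0$ such that, for all $q$ and $r$,
\[R_q(r,\delta)\ge\frac{r}{r+1}\big(1-\delta-c_0\,q^{-19/80}\big).\]
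For fixed $\delta$ and large $q$, this exceeds $\GV(r,\delta)$ for every $r\ge1$.
\end{itemize}
\end{theorem}

\subsection{Organization}
Section \ref{sec:2} collects the facts on function fields that we use. Section \ref{sec:3} constructs the tower. Section \ref{sec:4} constructs the codes and proves Theorem \ref{thm:main}, Proposition \ref{prop:GV} and Theorem \ref{thm:general}. Section \ref{sec:5} treats prime fields.

\section{Preliminaries}\label{sec:2}
Our general references are \cite{NX01,St09}.

\subsection{Riemann-Roch space}
Let $F$ be a function field of genus $\g(F)$ with full constant field $\F_q$. For a divisor $G$, the dimension $\ell(G)$ of the Riemann-Roch space $\mL(G)$ is at least $\deg G+1-\g(F)$, with equality if $\deg G\ge2\g(F)-1$. Also $\ell(G)\le\deg G+1$ if $\deg G\ge0$, and $\ell(G)=0$ if $\deg G<0$. By weak approximation, there are divisors of any degree whose support avoids a given finite set of places.

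\subsection{Ramification}\label{subsec:ram}
Let $E/F$ be a finite separable extension with the same full constant field. Write $e(P)$ and $d(P)$ for the ramification index and the different exponent of a place $P$ of $E$. The Hurwitz formula is
\begin{equation}\label{eq:hurwitz}
2\g(E)-2=[E:F](2\g(F)-2)+\sum_Pd(P)\deg P.
\end{equation}
The numbers $e$ and $d$ are unchanged by completion and by extension of constants. For places $P''|P'|P$ in a tower of fields, one has
\begin{equation}\label{eq:trans}
d(P''|P)=e(P''|P')\,d(P'|P)+d(P''|P').
\end{equation}
In particular, the ratio $d/e$ over a fixed base does not decrease when the top field is enlarged.

Let $L=\overline{\F}_p((\pi))$, let $\Omega$ be an algebraic closure of $L$, and let $\nu$ be the valuation of $\Omega$ with $\nu(\pi)=1$. Put $\fM=\{y\in\Omega:\nu(y)>0\}$.

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(i)] Let $\rho\in L[Y]$ be an additive polynomial with integral coefficients whose linear coefficient is a unit. If $y\in\Omega$ and $\rho(y)\in\fM$, then $y$ is congruent modulo $\fM$ to a root of $\rho$.
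\item[(ii)] Let $\tilde q>1$ be a power of $p$, let $t>0$ be prime to $p$, and let $z^{\tilde q}-z=\xi\pi^{-t}$ with $\xi\in\overline{\F}_p^*$. Then $L(z)/L$ is totally ramified of degree $\tilde q$, with different exponent $(\tilde q-1)(t+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Hensel's lemma, $\rho(Y)-\rho(y)$ has a root $y'\in\fM$. Then $y-y'$ is a root of $\rho$, which gives (i). Part (ii) is \cite[Proposition 3.7.10]{St09} applied to $\overline{\F}_p(\pi)$.
\end{proof}

\subsection{Ray class groups}\label{subsec:cft}
Let $Q$ be a place of $F$ and let $\fm=jQ$ with $j\ge1$. The degree zero part ${\rm Cl}^0_\fm$ of the ray class group ${\rm Cl}_\fm$ is finite, and it contains $(\mathcal{O}_Q/Q^j)^*/\F_q^*$ as a subgroup. By class field theory \cite[Chapter 2]{NX01}, a surjection $\chi:{\rm Cl}_\fm\to\Z/(r+1)\Z$ defines a cyclic extension of degree $r+1$ with conductor at most $\fm$. A place $P\ne Q$ splits completely in it if and only if $\chi(P)=0$. By the conductor-discriminant formula, its discriminant has degree at most $r\deg\fm$.

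\subsection{Ihara's constant}
The constant $A(q)$ is the upper limit, as $\g\to\infty$, of $N_q(\g)/\g$, where $N_q(\g)$ is the largest number of rational places of a function field of genus $\g$ over $\F_q$. One has $0<A(q)\le\sqrt q-1$ for all $q$, and $A(q)=\sqrt q-1$ for square $q$ (see \cite[Chapter 7]{St09}).

\section{A Galois tower with automorphisms of every order}\label{sec:3}
Let $q=p^w\ne4$ be non-prime, and let $a,b$ be as in \eqref{eq:lambda}. Put $K=\F_q(x)$ and
\[\phi(Z)=Z^q+xZ^{p^a}.\]
For $u\ge1$, let $\phi^u$ be the $u$-fold iterate of $\phi$. Let $V_u$ be the set of roots of $\phi^u(Z)-Z$, and put $K_u=K(V_u)$.

The polynomial $\phi$ defines a sparse Drinfeld module, and $V_u$ is its $(T^u-1)$-torsion. The use of such modules to reach the limit $1/\lambda_q$ is due to Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS15}. Galois towers with this limit appear in \cite{BBGS14} and in the work of Gekeler \cite{Ge19}, who studies torsion fields of sparse modules. So the limit below is not new. We need in addition elements of prescribed order, and we give a direct proof of everything that we use.

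\begin{lemma}\label{lem:split}
The extension $K_u/K$ is Galois and is unramified outside the pole of $x$. Its Galois group has a central element $\theta$ that acts on $V_u$ as $\phi$. The fixed field $E_u$ of $\theta$ is Galois over $K$, and the zero of $x$ splits completely in $E_u$. In particular, $E_u$ has full constant field $\F_q$.
\end{lemma}

\begin{proof}
The polynomial $\phi^u(Z)-Z\in\F_p[x][Z]$ is monic and has derivative $-1$. So $K_u/K$ is Galois. If $P$ is a place of $K_u$ that is not a pole of $x$, then the elements of $V_u$ are integral at $P$ and are distinct modulo $P$. Hence the inertia group of $P$ fixes $V_u$ pointwise and is trivial.

Now let $P$ be a zero of $x$, with Frobenius automorphism $\theta$. For $y\in V_u$ we have $\theta(y)\equiv y^q\equiv\phi(y)\pmod P$. Both $\theta(y)$ and $\phi(y)$ lie in $V_u$, so they are equal. Since $\phi$ has coefficients in $K$, the element $\theta$ is central. Thus $\langle\theta\rangle$ is the decomposition group of every zero of $x$, and the lemma follows.
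\end{proof}

If $u\mid u'$, then $V_u\subseteq V_{u'}$ and $E_u\subseteq E_{u'}$.

\begin{lemma}\label{lem:order}
For every $r\ge1$ there is $u_0\ge1$ such that $\Gal(E_u/K)$ has an element of order $r+1$ whenever $u_0\mid u$.
\end{lemma}

\begin{proof}
Put $f(T)=T^w+T^a\in\F_p[T]$. We first find a finite commutative $\F_p$-algebra $B$ and units $\alpha,\zeta\in B$ such that
\begin{equation}\label{eq:pair}
f(\zeta\alpha)=f(\alpha)\in B^*,\qquad w(r+1)\text{ divides the order of }\zeta.
\end{equation}
Write $w(r+1)=s_0p^v$ with $p\nmid s_0$. Choose $\omega\in\overline{\F}_p^*$ whose order is a multiple of $s_0$ and is larger than $w$. In $B_0=\F_p(\omega)[X]/(X^{p^v})$, put $\zeta=\omega(1+X)$. Then $s_0p^v$ divides the order of $\zeta$, and $\zeta^i-1$ is a unit for $1\le i\le w$. Put
\[B=B_0[Y]\Big/\Big(Y^b+\frac{\zeta^a-1}{\zeta^w-1}\Big)\supseteq B_0,\]
and let $\alpha$ be the class of $Y$. It is a unit, and
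\[f(\zeta\alpha)-f(\alpha)=\alpha^a\big(\alpha^b(\zeta^w-1)+\zeta^a-1\big)=0,\qquad
f(\alpha)=\alpha^a\zeta^a\,\frac{\zeta^b-1}{\zeta^w-1}\in B^*.\]
This proves \eqref{eq:pair}. Let $u_0$ be the order of $f(\alpha)$ in $B^*$, and let $u_0\mid u$.

Let $\sigma\in\Gal(K_u/K)$ be the Frobenius automorphism of a zero $P$ of $x-1$. Let $\tau$ be the $p$-th power map of $\overline{\F}_p$. Reduction modulo $P$ identifies $V_u$ with the kernel of $f(\tau)^u-1$, which has $p^{wu}$ elements. On this kernel, $\sigma$ acts as $\tau^w$ and $\theta$ acts as $f(\tau)$.

Suppose that $\sigma^i=\theta^j$ with $i,j\ge0$. Let $\varrho(T)$ be the remainder of $T^{wi}-f(T)^j$ on division by $f(T)^u-1$. Then $\varrho(\tau)$ has at least $p^{wu}$ zeros, while $\deg\varrho<wu$. Hence $\varrho=0$, that is,
\[T^{wi}\equiv f(T)^j\pmod{f(T)^u-1}.\]
Both $\alpha$ and $\zeta\alpha$ are roots of $f(T)^u-1$. Substituting them gives $\alpha^{wi}=f(\alpha)^j=(\zeta\alpha)^{wi}$. Thus $\zeta^{wi}=1$, and so $(r+1)\mid i$. Therefore the image of $\sigma$ in $\Gal(E_u/K)$ has order divisible by $r+1$, and a power of it has order $r+1$.
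\end{proof}

It remains to bound the ramification at the pole of $x$. The following argument is an elementary substitute for the Tate uniformization of Drinfeld modules \cite{Dr74}.

\begin{lemma}\label{lem:infty}
If $P$ is a pole of $x$ in $E_u$, then $d(P)/e(P)<2+2\lambda_q$ in $E_u/K$.
\end{lemma}

\begin{proof}
By \eqref{eq:trans}, we may replace $u$ by $bu$ and so assume that $b\mid u$. Put $e_0=(p^a-1)(p^b-1)$. Embed $K$ into $L=\overline{\F}_p((\pi))$ by $x=\pi^{-e_0}$, and use the notation of Subsection \ref{subsec:ram}. Choose $\xi\in\overline{\F}_p$ with $\xi^{p^b-1}=-1$, and put
\[\tilde q=p^{au},\qquad\mu=\xi\pi^{1-q},\qquad M=L(z)\ \text{ with }\ z^{\tilde q}-z=\mu.\]
We claim that the roots of $\phi^u(Z)-Z$ in $\Omega$ all lie in $M$.

Put $c=\pi^{p^b-1}$ and $\eta=c^{q-1}$, so that $\nu(\eta)=(p^b-1)(q-1)$. Since $xc^{p^a-1}=1$, we have
\[\psi(Y):=c^{-1}\phi(cY)=Y^{p^a}+\eta Y^q=\rho(Y^{p^a}),\qquad\text{where }\rho(Y)=Y+\eta Y^{p^b}.\]
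The set of roots of $\rho$ is $\F_{p^b}\,\mu$. It suffices to show that every $y\in\Omega$ with $\psi^u(y)=y$ lies in $M$.

\smallskip
{\bf Step 1:} \emph{If $y\ne0$ and $\psi^u(y)=y$, then $-(q-1)/p^a\le\nu(y)\le0$.}
Indeed, if $\nu(y)>0$, then $\nu(\psi(y))>\nu(y)$. If $\nu(y)<-(q-1)/p^a$, then
\[\nu(\eta y^q)-\nu(y^{p^a})=(p^b-1)\big(q-1+p^a\nu(y)\big)<0,\]
so $\nu(\psi(y))<p^a\nu(y)<\nu(y)$. In both cases the valuation is strictly monotone along the orbit of $y$. So $y$ cannot be periodic.

\smallskip
{\bf Step 2:} \emph{If $\psi^u(y)=y$, then $y\in M+\fM$.}
Put $y_i=\psi^i(y)$. Since $\rho$ is additive,
\[\rho\big(y_i^{p^a}-y_{i+1}\big)=y_{i+1}-\rho(y_{i+1})=-\eta y_{i+1}^{p^b}.\]
By Step 1, the right-hand side has valuation at least $(q-1)(p^b-1-p^{b-a})$. This is positive, because $a\ge b$ and $q\ne4$. By Lemma \ref{lem:local}(i), there are $c_i\in\F_{p^b}\subseteq\F_{\tilde q}$ with $y_i^{p^a}-y_{i+1}\equiv c_i\mu\pmod\fM$. Put
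\[y^*=\sum_{i=0}^{u-1}(c_iz)^{p^{a(u-1-i)}}\in M.\]
As $y_u=y_0=y$, telescoping gives
\[y^{\tilde q}-y=\sum_{i=0}^{u-1}\big(y_i^{p^a}-y_{i+1}\big)^{p^{a(u-1-i)}}\equiv\sum_{i=0}^{u-1}(c_i\mu)^{p^{a(u-1-i)}}=(y^*)^{\tilde q}-y^*\pmod\fM.\]
Lemma \ref{lem:local}(i) for $Y^{\tilde q}-Y$ now gives $y-y^*\in\F_{\tilde q}+\fM$.

\smallskip
{\bf Step 3:} \emph{If $\psi^u(y)=y$, then $y\in M$.}
Let $\gamma$ be an automorphism of $\Omega$ over $M$. It preserves $\nu$, so $\gamma(y)-y\in\fM$ by Step 2. This difference is a root of the additive polynomial $\psi^u(Y)-Y$, so it is zero by Step 1. Since $y$ is separable over $M$, we get $y\in M$. The claim follows.

\smallskip
Thus every completion of $E_u$ at a pole of $x$ embeds into $M$. The extension $L/\overline{\F}_p((1/x))$ is tame of degree $e_0$. By Lemma \ref{lem:local}(ii) and \eqref{eq:trans}, the extension $M/\overline{\F}_p((1/x))$ has ramification index $\tilde qe_0$ and different exponent $(\tilde q-1)q+\tilde q(e_0-1)$. Hence
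\[\frac{d(P)}{e(P)}\le\frac{(\tilde q-1)q+\tilde q(e_0-1)}{\tilde qe_0}<1+\frac{q-1}{e_0}=2+\frac1{p^a-1}+\frac1{p^b-1}.\qedhere\]
\end{proof}

\begin{prop}\label{prop:tower}
Let $u$ run through $1!,2!,3!,\dots$, and put $n_u=[E_u:K]$.
\begin{itemize}
\item[(i)] The field $E_u$ has $n_u$ rational places over the zero of $x$, and $n_u\to\infty$.
\item[(ii)] One has $\g(E_u)-1<\lambda_qn_u$.
\item[(iii)] For each $r\ge1$ and all large $u$, the group $\Gal(E_u/K)$ has an element of order $r+1$.
\end{itemize}
\end{prop}

\begin{proof}
Part (iii) is Lemma \ref{lem:order}. Since $r$ is arbitrary, it implies $n_u\to\infty$. So (i) follows from Lemma \ref{lem:split}. Only the poles of $x$ ramify, and $\sum e(P)\deg P=n_u$ over these poles. Hence \eqref{eq:hurwitz} and Lemma \ref{lem:infty} give $2\g(E_u)-2<-2n_u+(2+2\lambda_q)n_u$.
\end{proof}

\section{The Tsfasman-Vladut-Zink bound for LRCs}\label{sec:4}
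Let $E/F$ be a separable extension of degree $r+1$ of function fields with full constant field $\F_q$, and put $\g=\g(E)$. Let $Q_1,\dots,Q_m$ be rational places of $F$ that split completely in $E$. Let $P_{i,1},\dots,P_{i,r+1}$ be the places over $Q_i$, and put $n=m(r+1)$.

Let $t$ be an integer with $d^*:=(r+1)t-2\g+2\ge1$. Choose a divisor $G$ of $F$ of degree $t$ whose support avoids the $Q_i$, and let $G'$ be its conorm in $E$. Then $\mL(G)\subseteq\mL(G')$. Let $f_1,\dots,f_\kappa$ be a basis of a complement of $\mL(G)$ in $\mL(G')$. Define
\begin{equation}\label{eq:H}
H=\left(\begin{array}{c|c|c|c}
\bi&\bo&\cdots&\bo\\\hline
\vdots&\vdots&\ddots&\vdots\\\hline
\bo&\bo&\cdots&\bi\\\hline
D_1&D_2&\cdots&D_m
\end{array}\right),\qquad
D_i=\big(f_l(P_{i,j})\big)_{1\le l\le\kappa,\ 1\le j\le r+1},
\end{equation}
where $\bi$ and $\bo$ are constant rows of length $r+1$.

Parity-check matrices of this shape are used in \cite{CM15,MX20}, and repair groups are fibres of a covering in \cite{BTV17}. Our gain comes from omitting the rows given by $\mL(G)$. In genus zero, this corresponds to the overlap of the two sets of zeros of the cyclic codes in \cite{TBGC16}.

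\begin{prop}\label{prop:code}
The code $C$ with parity-check matrix \eqref{eq:H} is an $[n,k,d]$-linear code with locality $r$ and
\[d\ge d^*,\qquad k\ge\frac{r}{r+1}\,(n-d^*-\g+1).\]
In particular, for each $\delta>0$ one can choose $t$ so that
\begin{equation}\label{eq:finite}
d\ge\delta n,\qquad k\ge\frac{r}{r+1}\big((1-\delta)n-\g+1\big)-r.
\end{equation}
\end{prop}

\begin{proof}
The first $m$ rows give locality $r$. A function $f\in\mL(G)$ takes the value $f(Q_i)$ at every $P_{i,j}$. So its evaluation vector is a combination of the first $m$ rows. Hence every $\bc\in C$ satisfies
\begin{equation}\label{eq:orth}
\sum_{i,j}c_{i,j}f(P_{i,j})=0\qquad\text{for all }f\in\mL(G').
\end{equation}
Let $S$ be a sum of at most $d^*-1$ distinct places $P_{i,j}$. Then $\deg(G'-S)\ge2\g-1$, so $\ell(G')-\ell(G'-S)=\deg S$. Thus functions of $\mL(G')$ take arbitrary values at the places of $S$. By \eqref{eq:orth}, a codeword supported on $S$ is zero. This proves $d\ge d^*$.

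Next, $\ell(G')=(r+1)t+1-\g=d^*+\g-1$. By \eqref{eq:hurwitz}, $\g-1\ge(r+1)(\g(F)-1)$. Therefore
\[\ell(G)\ge t+1-\g(F)\ge t-\frac{\g-1}{r+1}=\frac{\ell(G')}{r+1}.\]
So $\kappa\le\frac r{r+1}(d^*+\g-1)$, and $k\ge n-m-\kappa$ gives the bound on $k$. For \eqref{eq:finite}, take the least $t$ with $d^*\ge\delta n$. Then $d^*<\delta n+r+1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
\begin{proof}
Since $\lambda_4=1$, we may assume $q\ne4$. Take $E=E_u$ as in Proposition \ref{prop:tower}, with $u$ large. Let $F\supseteq K$ be the fixed field of an element of order $r+1$ in $\Gal(E/K)$. The zero of $x$ splits completely in $E/K$. So the $n_u/(r+1)$ places of $F$ over it are rational and split completely in $E/F$. By \eqref{eq:finite} and Proposition \ref{prop:tower}(ii), we obtain a code with locality $r$, length $n=n_u$, distance $d\ge\delta n$ and dimension
\[k>\frac{r}{r+1}(1-\delta-\lambda_q)\,n-r.\]
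As $n_u\to\infty$, the theorem follows.
\end{proof}

\subsection{The proof of Proposition \ref{prop:GV}}
Let $\Delta$ be the gap between \eqref{eq:singleton} and \eqref{eq:GV}, that is,
\begin{equation}\label{eq:Delta}
\Delta(r,\delta)=\min_{0<s\le1}\left\{\frac1{r+1}\log_qW(s)-\delta\log_qs\right\}-\frac{r\delta}{r+1}.
\end{equation}

\begin{lemma}\label{lem:gap}
For $q\ge3$, $r\ge1$ and $0<\delta\le1-q^{-1}$, one has
\begin{align}
\Delta(r,\delta)&\ge\frac{h(\delta)}{(r+1)\ln q}+\log_q\Big(1-\frac2q\Big),\label{eq:gap1}\\
\Delta(r,\delta)&\ge\frac{h(\delta)^2}{2(\ln q)^2}+\log_q\Big(1-\frac2q\Big).\label{eq:gap2}
\end{align}
\end{lemma}

\begin{proof}
The weighted inequality of the means gives $1+y\ge e^{h(\delta)}y^\delta$ for $y>0$. The code $\mS$ has at least $(q-2)^r$ words of full weight. Hence
\[W(s)\ge1+(q-2)^rs^{r+1}\ge e^{h(\delta)}(q-2)^{r\delta}s^{(r+1)\delta},\]
which gives \eqref{eq:gap1}. Similarly, $W(s)\ge q^{-1}[1+(q-1)s]^{r+1}$ gives
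\[\Delta(r,\delta)\ge\frac{h(\delta)}{\ln q}-\frac1{r+1}+\log_q\Big(1-\frac2q\Big).\]
If $r+1\le2\ln q/h(\delta)$, then \eqref{eq:gap2} follows from \eqref{eq:gap1}. Otherwise it follows from the last inequality, since $h(\delta)\le\ln q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:GV}]
It suffices to show that $\Delta(r,\delta)>\frac r{r+1}\lambda_q$. Since $b\ge w/3$, we have $\lambda_q\le1/(q^{1/3}-1)$. So (i) follows from \eqref{eq:gap2}.

For (ii), put $s_0=q^{-r/(r+1)}$ and $\delta_0=s_0W'(s_0)/((r+1)W(s_0))$. The function $\ln W(s)$ is strictly convex in $\ln s$. Hence $0<\delta_0<1-q^{-1}$, and for $\delta=\delta_0$ the minimum in \eqref{eq:Delta} is attained at $s_0$. Thus $\Delta(r,\delta_0)=\frac1{r+1}\log_qW(s_0)$. By continuity in $\delta$, it remains to check that $W(s_0)>\beta^r$, where $\beta=256^{1/15}<1.4473$. With $y=q^{1/(r+1)}$, we have
\[W(s_0)=\Big(1+\frac1y-\frac1q\Big)^{r+1}+\Big(1-\frac1q\Big)\Big(1-\frac yq\Big)^{r+1}.\]
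For $r\ge6$, the first base is larger than $1.448$. For $r=1,\dots,5$, the values of $W(s_0)$ are larger than $1.99,\ 2.45,\ 3.34,\ 5.03,\ 8.24$, while those of $\beta^r$ are smaller than $1.45,\ 2.10,\ 3.04,\ 4.39,\ 6.36$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:general}}
\begin{proof}
Let $F$ run through function fields of genus $\g\to\infty$ with $N$ rational places and $N/\g\to A(q)$. Implied constants below depend only on $q$ and $r$. Write $r+1=s'p^v$, where $p$ is the characteristic and $p\nmid s'$. The field $F$ has a place of degree $j$ as soon as $2\g+1\le q^{(j-1)/2}(\sqrt q-1)$ \cite[Corollary 5.2.10]{St09}. So it has a place $Q$ with
\[2\le\deg Q=O(\log\g),\qquad s'(q-1)\mid q^{\deg Q}-1.\]
Put $\fm=p^vQ$. The group $(\mathcal{O}_Q/Q^{p^v})^*/\F_q^*$ has an element of order $s'$. It also has one of order $p^v$, namely $1+\pi$ for a local parameter $\pi$ at $Q$. So the finite abelian group ${\rm Cl}^0_\fm$ has an element of order $r+1$. Hence it has a surjection $\chi$ onto $\Z/(r+1)\Z$.

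Fix a rational place $P_0$. For $c\in\Z/(r+1)\Z$, extend $\chi$ to ${\rm Cl}_\fm$ by
\[\chi_c(D)=\chi\big(D-\deg(D)P_0\big)+c\deg D.\]
Each rational place lies in the kernel of exactly one $\chi_c$. So some $\chi_c$ vanishes on at least $N/(r+1)$ of them. Let $E/F$ be the corresponding cyclic extension from Subsection \ref{subsec:cft}. These places split completely in $E$, so $E$ has full constant field $\F_q$. By \eqref{eq:hurwitz}, $\g(E)\le(r+1)\g+O(\log\g)$. Now apply \eqref{eq:finite}, with $n\ge N$.
\end{proof}

\begin{rmk}\label{rmk:small}
For small $q$, the bound \eqref{eq:goal} already follows from \eqref{eq:GV}. Deleting any one coordinate maps $\mS$ bijectively onto $\F_q^r$, and the $r+1$ punctured versions of a word $\bc$ have mean weight $\frac r{r+1}\wt(\bc)$. By convexity, $W(s)\le(1+(q-1)s^{(r+1)/r})^r$. Taking $s=q^{-r/(r+1)}$ in \eqref{eq:GV} gives
\[\GV(r,\delta)\ge\frac r{r+1}\big(1-\delta-\log_q(2-q^{-1})\big).\]
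For $q\le41$, one has $\log_q(2-q^{-1})\le1/(\sqrt q-1)\le1/A(q)$.
\end{rmk}

\section{Asymptotic bounds of LRCs over prime finite fields}\label{sec:5}
For Theorem \ref{thm:prime}(i), we concatenate an algebraic geometry code over $\F_{q^r}$ with the inner code $\mS$, as in \cite{LMWX22}. We choose the inner encodings independently at random, following Thommesen \cite{Th83}, who used this device to reach the classical Gilbert-Varshamov bound. Here it goes beyond \eqref{eq:GV}, because the outer code has no nonzero word with too many zero blocks.

\subsection{The proof of Theorem \ref{thm:prime}(i)}
\begin{proof}
The symbol $o(1)$ refers to $q\to\infty$ with $r,\delta,\epsilon$ fixed. Put
\[\alpha=1-\delta-\frac{h(\delta)+\epsilon/2}{(r+1)\ln q},\qquad s=\frac{\ln q}{q},\qquad Z=\frac{\delta}{1-\delta}\,s^{-(r+1)}.\]
Then $\ln Z=(r+1+o(1))\ln q$. So $Z\ge q^r$ and $0<\alpha<1$ for large $q$.

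Since $r\ge2$, Proposition \ref{prop:tower} gives function fields over $\F_{q^r}$ with rational places $P_1,\dots,P_m$, where $m\to\infty$, and with genus $\g<\lambda_{q^r}m+1$. Let $G$ be a divisor of degree $t=\lfloor\alpha m\rfloor$ whose support avoids the $P_i$. Choose $\F_q$-linear isomorphisms $\iota_1,\dots,\iota_m:\F_{q^r}\to\mS$ independently and uniformly. Encode $f\in\mL(G)$ as
\[\bc(f)=\big(\iota_1(f(P_1)),\dots,\iota_m(f(P_m))\big).\]
The image is an $\F_q$-linear code of length $n=(r+1)m$ with locality $r$.

If $f(P_i)\ne0$, then $\iota_i(f(P_i))$ is a uniform nonzero word of $\mS$. The mean of $s^{\wt}$ over these words is $\vartheta=(W(s)-1)/(q^r-1)$. At most $q^{j-1}$ words of $\mS$ have a given support of size $j\ge1$. Hence
\[\vartheta\le\frac{(1+qs)^{r+1}}{q(q^r-1)}=(1+o(1))s^{r+1},\qquad Z^{-1}+\vartheta\le(1+o(1))\frac{s^{r+1}}{\delta}.\]

A nonzero $f\in\mL(G)$ vanishes at $j\le t$ of the places $P_i$, and at most $\binom mj(q^r)^{t-j+1}$ functions do so for a given $j$. For each of them, Markov's inequality gives $\Pr[\wt(\bc(f))\le\delta n]\le s^{-\delta n}\vartheta^{m-j}$. So the expected number of nonzero $f$ with $\wt(\bc(f))\le\delta n$ is at most
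\[q^rs^{-\delta n}\sum_{j=0}^t\binom mjZ^{t-j}\vartheta^{m-j}\le q^r\,\Gamma^m,\qquad\Gamma=s^{-\delta(r+1)}Z^\alpha(Z^{-1}+\vartheta).\]
Since $(r+1)\ln s=\ln\frac\delta{1-\delta}-\ln Z$, we get
\begin{align*}
\ln\Gamma&\le(1-\delta)(r+1)\ln s+\alpha\ln Z-\ln\delta+o(1)\\
&=h(\delta)-(1-\delta-\alpha)\ln Z+o(1)=-\epsilon/2+o(1).
\end{align*}
Fix $q$ so large that $\Gamma<1$. For large $m$, some choice of the $\iota_i$ then gives $\wt(\bc(f))>\delta n$ for all $f\ne0$. The resulting code has dimension $r\ell(G)\ge r(t+1-\g)$ over $\F_q$. Hence $R\ge\frac r{r+1}(\alpha-\lambda_{q^r})$.

As $\lambda_{q^r}\ln q\to0$, the first inequality of the theorem follows. The second follows from \eqref{eq:gap1}, because $\frac r{r+1}(h(\delta)+\epsilon)<h(\delta)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:prime}(ii)}
\begin{proof}
After enlarging $c_0$, we may assume that $q$ is large. Baker, Harman and Pintz \cite{BHP01} proved that $[y-y^{21/40},y]$ contains a prime for all large $y$. So there is a prime $l\le\sqrt q$ with $l\ge\sqrt q\,(1-q^{-19/80})$. Any injection $\F_{l^2}\to\F_q$ of sets turns a code over $\F_{l^2}$ into a $q$-ary code with the same size, distance and locality. By Corollary \ref{cor:square},
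\[R_q(r,\delta)\ge\log_q(l^2)\cdot\frac r{r+1}\Big(1-\delta-\frac1{l-1}\Big).\]
Here $\log_q(l^2)=1-O(q^{-19/80})$ and $1/(l-1)=O(q^{-1/2})$, with absolute constants. This proves the bound. The comparison with $\GV$ follows from \eqref{eq:gap2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHP01} R. C. Baker, G. Harman and J. Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. 83 (2001), 532--562.

\bibitem{BTV17} A. Barg, I. Tamo and S. Vl\u{a}du\c{t}, \emph{Locally recoverable codes on algebraic curves}, IEEE Trans. Inf. Theory 63 (2017), 4928--4939.

\bibitem{BBGS14} A. Bassa, P. Beelen, A. Garcia and H. Stichtenoth, \emph{Galois towers over non-prime finite fields}, Acta Arith. 164 (2014); arXiv:1311.1779.

\bibitem{BBGS15} A. Bassa, P. Beelen, A. Garcia and H. Stichtenoth, \emph{Towers of function fields over non-prime finite fields}, Mosc. Math. J. 15 (2015), 1--29.

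\bibitem{CM15} V. Cadambe and A. Mazumdar, \emph{Bounds on the size of locally recoverable codes}, IEEE Trans. Inf. Theory 61 (2015), 5787--5794.

\bibitem{CGM22} M. Chara, F. Galluccio and E. Mart\'inez-Moro, \emph{Locally recoverable codes from towers of function fields}, arXiv:2209.07136.

\bibitem{Dr74} V. G. Drinfeld, \emph{Elliptic modules}, Math. USSR Sb. 23 (1974), 561--592.

\bibitem{Ge19} E.-U. Gekeler, \emph{Towers of ${\rm GL}(r)$-type of modular curves}, J. Reine Angew. Math. 754 (2019), 87--141.

\bibitem{GHSY12} P. Gopalan, C. Huang, H. Simitci and S. Yekhanin, \emph{On the locality of codeword symbols}, IEEE Trans. Inf. Theory 58 (2012), 6925--6934.

\bibitem{LMX19} X. Li, L. Ma and C. Xing, \emph{Construction of asymptotically good locally repairable codes via automorphism groups of function fields}, IEEE Trans. Inf. Theory 65 (2019); arXiv:1711.07703.

\bibitem{LMWX22} S. Liu, L. Ma, T. Wu and C. Xing, \emph{Good locally repairable codes via propagation rules}, arXiv:2208.04484.

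\bibitem{MX20} L. Ma and C. Xing, \emph{Constructive asymptotic bounds of locally repairable codes via function fields}, IEEE Trans. Inf. Theory 66 (2020). Statements are numbered as in arXiv:1908.01471.

\bibitem{NX01} H. Niederreiter and C. Xing, \emph{Rational Points on Curves over Finite Fields: Theory and Applications}, Cambridge University Press, 2001.

\bibitem{St09} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem{TB14} I. Tamo and A. Barg, \emph{A family of optimal locally recoverable codes}, IEEE Trans. Inf. Theory 60 (2014), 4661--4676.

\bibitem{TBF16} I. Tamo, A. Barg and A. Frolov, \emph{Bounds on the parameters of locally recoverable codes}, IEEE Trans. Inf. Theory 62 (2016), 3070--3083.

\bibitem{TBGC16} I. Tamo, A. Barg, S. Goparaju and R. Calderbank, \emph{Cyclic LRC codes, binary LRC codes, and upper bounds on the distance of cyclic codes}, Int. J. Inf. Coding Theory 3 (2016), 345--364.

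\bibitem{Th83} C. Thommesen, \emph{The existence of binary linear concatenated codes with Reed-Solomon outer codes which asymptotically meet the Gilbert-Varshamov bound}, IEEE Trans. Inf. Theory 29 (1983), 850--853.

\bibitem{TVZ82} M. A. Tsfasman, S. G. Vl\u{a}du\c{t} and T. Zink, \emph{Modular curves, Shimura curves, and Goppa codes, better than Varshamov-Gilbert bound}, Math. Nachr. 109 (1982), 21--28.

\end{thebibliography}

\end{document}
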